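\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[Pachner moves relating geometric triangulations]{A short proof of the bound on Pachner moves relating geometric triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{geometric triangulation, Pachner moves, shelling, dual cell}

\subjclass[2010]{Primary 57Q25; Secondary 52B22}

\begin{abstract}
Kalelkar and Phanse bounded the number of Pachner moves between two geometric triangulations of a closed spherical, Euclidean or hyperbolic manifold, allowing preliminary barycentric subdivisions above dimension four. We give a short, self-contained proof of their theorem, based on an exchange of joins and a hyperplane sweep. The proof also shows that the preliminary subdivisions are never needed, and that the number of moves is at most a dimensional constant times the number of cells in the overlay of the two triangulations.
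\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Whether two triangulated manifolds are homeomorphic can be decided in dimension three, as a consequence of geometrization \cite{Kup}, but not in higher dimensions \cite{Mar}. One approach to the question goes through Pachner's theorem \cite{Pac}, by which triangulations of the same closed PL manifold differ by finitely many local moves. For any class of triangulations on which the number of moves has a computable bound, a finite search decides PL homeomorphism. Mijatovi\'c \cite{Mij} found such a bound for the $3$-sphere. Kalelkar and Phanse \cite{KalPha} found one in every dimension for geometric triangulations of manifolds of constant curvature. Their method was later carried over to cusped hyperbolic $3$-manifolds in \cite{KalRag}.

Throughout, $M$ is a closed connected spherical, Euclidean or hyperbolic manifold of dimension $n\geq 2$ (the case of a circle is trivial), and $\inj(M)$ is its injectivity radius. A simplicial triangulation of $M$ is \emph{geometric} if each simplex lifts to a geodesic simplex in the model space. We write $\beta$ for barycentric subdivision. Our purpose is to give a simpler proof of the following theorem.

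\begin{theorem}\label{mainthm}
Suppose that $K_1$ and $K_2$ are geometric triangulations of $M$, that they have $p$ and $q$ simplexes of dimension $n$, and that no edge is longer than $\Lambda$, where $\Lambda\leq\pi/2$ in the spherical case. Set $\mu=n+1$, $2n+1$ or $n\cosh^{n-1}(\Lambda)+1$ according as $M$ is Euclidean, spherical or hyperbolic. Take an integer $m\geq 0$ with $m>\mu\ln(\Lambda/\inj(M))$, and with $m\geq 2^{n+1}$ if $n>4$. Put
$$f=2^{n+2}\,(n+1)!^{\,4+3m}\,pq(p+q).$$
\begin{enumerate}
\item $K_1$ and $K_2$ are related by at most $f$ Pachner moves, none of which removes a common vertex.
\item If $m\geq 2^{n+1}$, the same holds for $\beta^{2^{n+1}}K_1$ and $\beta^{2^{n+1}}K_2$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{KalPha} consists of (1) for $n\leq 4$ and (2) for $n>4$. The condition $m\geq0$ is implicit there, since $m$ counts subdivisions. Our proof uses only $\mu\geq n+1$, so $\mu=n+1$ will do in all three geometries.

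We deduce Theorem \ref{mainthm} from a statement in which lengths do not appear. The \emph{overlay} of $K_1$ and $K_2$ is the polytopal complex obtained by intersecting their lifts to the universal cover and projecting back to $M$. Define
$$s_k=\prod_{j=2}^{k}(j!)^{j-1},\qquad
c_n=\begin{cases}1&\text{if } n\leq 4,\\ n!\,s_n&\text{if } n>4.\end{cases}$$

\begin{theorem}\label{linear}
If the overlay of two geometric triangulations of $M$ has $x$ cells of dimension $n$, then the triangulations are related by at most
$$2^{n+2}\,n(n+1)^{n-1}c_ns_n\,x$$
Pachner moves, none of which removes a common vertex.
\end{theorem}

The isometry test of \cite{KalPha} for hyperbolic manifolds can therefore be run on the given triangulations in every dimension.

\begin{corollary}\label{isomcor}
Let $K$ and $K'$ be geometric triangulations of closed hyperbolic manifolds $M$ and $M'$ of dimension $n\geq3$, and form $f$ from $K$, $K'$ and $\inj(M)$ as above. Then $M$ and $M'$ are isometric exactly when at most $f$ Pachner moves take $K$ to a complex isomorphic to $K'$.
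\end{corollary}

As in \cite{KalPha}, the intermediate triangulations need not be geometric. For moves through geometric triangulations, see \cite{KalPha2}.

\subsection{Outline of Proof}
The proof in \cite{KalPha} has three ingredients. The triangulations are subdivided until their simplexes are strongly convex, which calls for trigonometric estimates on how fast simplexes shrink. They are also subdivided until their links are shellable. Finally, each simplex of the overlaid triangulations is made shellable. The last two steps rest on the theorem of Adiprasito and Benedetti \cite{AdiBen} that the second derived subdivision of a subdivided convex polytope is shellable. We keep the overlay, and the skeleton by skeleton scheme which \cite{KalPha} adapts from \cite[Lemma 4.4]{Lic}, but we replace all three ingredients.

First, we do not shrink simplexes. The overlay has convex cells in any case, and a covering argument counts them.

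Second, we do not make the links shellable. For suitably shellable balls $B$ and $W$, Pachner moves exchange $B\star\del W$ for $\del B\star W$. We take $B$ to be a subdivided simplex of a triangulation $K$ and $W$ to be its subdivided dual cell. The dual cells serve only as auxiliary complexes, so we may subdivide them as we please without touching $K$. That a shelling yields moves is Pachner's idea \cite{Pac}, and the case in which $W$ is a point is \cite[Lemma 5.7]{Lic}.

Third, it is now enough to have \emph{some} subdivision of bounded complexity that makes convex complexes shellable. This is much weaker than the theorem of \cite{AdiBen}, and we prove it directly, by sweeping the vertices with a hyperplane and inducting on their links. Such sweeps go back to Chillingworth \cite{Chi}. The induction through convex spherical links, and the device of placing barycentres on a hyperplane, are due to Adiprasito and Benedetti \cite{AdiBen,AdiBen2}. The use of the faces visible from a point comes from Bruggesser and Mani \cite{BruMan}.

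Apart from the basic language of PL topology, the proof of Theorem \ref{mainthm} quotes only the shellability of triangulated $2$-spheres, and uses it only to keep the constant small for $n\leq4$.

\subsection{Organisation of paper}
Section \ref{joinsec} contains the exchange of joins and applies it to simplexes and their dual cells. In Section \ref{subdivsec} we state the shelling theorem, count the cells of the overlay and prove the results above. Section \ref{sweepsec} proves the shelling theorem.

\section{Joins and dual cells}\label{joinsec}
Every complex contains the empty simplex $\emptyset$, except for the \emph{void} complex, which has no simplexes at all. The boundary of a point is $\{\emptyset\}$. The top dimensional cells of a pure complex $X$ are its \emph{facets}, and $\#X$ is their number. Joins and links are written $\star$ and $\lk$. Balls and manifolds are combinatorial.

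For a polytopal complex $X$, the simplexes of $\beta X$ are the chains of nonempty cells of $X$. To realise $\beta X$ we may choose the barycentre $\hat\sigma$ anywhere in the relative interior of the cell $\sigma$. The \emph{dual cell} $\sigma^*\subset\beta X$ consists of the chains all of whose members contain $\sigma$. If $X$ is a closed simplicial manifold, then $\sigma^*\cong\hat\sigma\star\beta\lk(\sigma,X)$ is a ball, and its boundary is the union of the $\tau^*$ with $\tau\supsetneq\sigma$.

\begin{definition}
Let $Q$ be a nonempty simplex of a closed manifold $T$ with $\lk(Q,T)=\del R$, where $R$ is a simplex not in $T$. The \emph{Pachner move} $\kappa(Q,R)$ replaces $Q\star\del R$ by $\del Q\star R$.
\end{definition}

\begin{definition}
Let $Z$ be a pure simplicial complex and $D$ a subcomplex of lower dimension. Given an ordering of the facets of $Z$, call a face of a facet $F$ \emph{new} if it lies neither in $D$ nor in an earlier facet. The ordering is a \emph{shelling relative to $D$} if, for each $F$, the new faces are exactly those containing some face $R(F)$. Equivalently, $F$ meets the union of $D$ and the earlier facets in a union of codimension one faces. When $D$ is void we just say \emph{shelling}.
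\end{definition}

\begin{lemma}\label{cone}
Let $N$ be a union of facets of $L$, possibly void. If $L$ has a shelling relative to $D$ which begins with the facets of $N$, then $v\star L$ is shellable relative to $N\cup(v\star D)$.
\end{lemma}
\begin{proof}
Use the same order. Let $U$ be the union of $D$ and the facets before $F$. Then $v\star F$ meets $N\cup(v\star U)$ in $(F\cap N)\cup(v\star(F\cap U))$. The second term is a union of codimension one faces. The first is either $F$ or contained in the second.
\end{proof}

\begin{lemma}\label{exchange}
Let $B$ be a shellable ball and $W$ a ball shellable relative to $\del W$, with $\dim B\geq1$ and $\dim B+\dim W=n$. Let $T$ be a closed $n$-manifold with $T\cap(B\star W)=B\star\del W$. Then $\#B\cdot\#W$ Pachner moves on $T$ replace $B\star\del W$ by $\del B\star W$. No vertex of $\del B$ is removed.
\end{lemma}
\begin{proof}
Put $Z=B\star W$ and $E=B\star\del W$, and order the facets $F\star G$ of $Z$ lexicographically. A face of $F\star G$ is new relative to $E$ exactly when its parts in $F$ and in $G$ are both new, that is, when it contains $R(F)\star R(G)$. So we have a shelling of $Z$ relative to $E$.

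Write each facet $H$ of $Z$ as $Q\star R$ with $R=R(H)$. As $E$ is not void, $R\neq\emptyset$. The new faces of $H$ contribute $0$ to the Euler characteristic if $Q\neq\emptyset$, and $(-1)^{n+1}$ otherwise. Since $\chi(Z)=\chi(E)=1$, we always have $Q\neq\emptyset$.

Go through the facets in order, performing $\kappa(Q,R)$ at each. To see that this is legal, let $T'$ be the result of the moves before $H$. Since $Z$ is a ball and $E\subset\del Z$, each $n$-simplex of $Q\star\del R$ lies either in $E$ and no earlier facet, or in exactly one earlier facet, whose move created it. In both cases it is present in $T'$. So the sphere $\lk(Q,T')$ contains $\del R$, and hence equals it. Moreover $R\notin T'$, because $R$ is new and $T\cap Z=E$.

At the end, the $n$-simplexes of $E$ have been removed, those interior to $Z$ have been created and removed, and those of $\del B\star W$ have been created. Each move creates only new faces, so a simplex that is removed never returns. The vertices of $\del B$ are present at the end, so they were never removed.
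\end{proof}

\begin{theorem}\label{dual}
Let $K$ be a closed simplicial $n$-manifold. Suppose given:
\begin{enumerate}
\item a simplicial subdivision $Y$ of $K$, in which each simplex $\sigma$ becomes a shellable ball $B_\sigma$;
\item a simplicial subdivision of $\bigcup_{\dim\sigma\geq1}\sigma^*$, in which each $\sigma^*$ becomes a ball $W_\sigma$ shellable relative to its boundary, and each simplex is split into at most $c$ pieces.
\end{enumerate}
Then $K$ and $Y$ are related by at most $2c\sum_{\dim\sigma\geq1}\#B_\sigma\cdot\#\sigma^*$ Pachner moves, none of which removes a vertex of $K$.
\end{theorem}
\begin{proof}
Regard the two subdivisions as abstract complexes with disjoint vertex sets. We have $\del W_\sigma=\bigcup_{\tau\supsetneq\sigma}W_\tau$, and we take this as the definition of $\del W_\sigma$ when $\sigma$ is a vertex. For $0\leq r\leq n$ put
$$T_r=\bigcup_{\dim\sigma=r}B_\sigma\star\del W_\sigma .$$
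Then $T_n=Y$. For $r\geq1$ we also have
$$T_{r-1}=\bigcup_{\dim\sigma=r}\del B_\sigma\star W_\sigma ,$$
since both sides are the union of the $B_\rho\star W_\sigma$ over all $r$-simplexes $\sigma$ and their codimension one faces $\rho$.

To pass from $T_r$ to $T_{r-1}$, apply Lemma \ref{exchange} to $B_\sigma$ and $W_\sigma$ for each $r$-simplex $\sigma$ in turn. The lemma applies because, until $\sigma$ is treated, the current complex involves only those $W_\tau$ with $\tau\neq\sigma$ and $\dim\tau\geq r$, and none of these contains an interior simplex of $W_\sigma$. Thus $Y$ is taken to $T_0$ by at most $c\sum\#B_\sigma\cdot\#\sigma^*$ moves, and no vertex of $K$ is removed.

The complex $T_0$ does not depend on $Y$. So the same argument, with $B_\sigma=\sigma$, takes $K$ to $T_0$ by no more moves.
\end{proof}

\section{Subdividing the overlay}\label{subdivsec}
A \emph{fan} is a finite complex of pointed polyhedral cones in a real vector space $V$. We regard it as a polytopal complex, with the rays as vertices and the origin as the empty cell. We use the same letter for a ray and for a nonzero vector on it. The link $L_v$ of a ray $v$ is the fan in $V/\R v$ formed by the images of the cones containing $v$.

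\begin{definition}
Let $C\subset V$ be a convex polyhedral cone with nonempty interior, not necessarily pointed. Its codimension one faces are its \emph{walls}. A vector $u$ is \emph{generic} if it is nonzero and lies in the span of no wall. The \emph{front} of $C$ is then
$$D(C,u)=\{y\in C:\ y+\epsilon u\notin C\text{ for all }\epsilon>0\}.$$
This is the union of the walls visible from $u$. It is void if $u\in C$, and it is $\del C$ if $-u\in C$.
\end{definition}

\begin{definition}
We define a subdivision $S_kX$ for polytopal complexes $X$ of dimension at most $k$. Let $S_0X=X$ and $S_1X=\beta X$. For $k\geq2$, let $X^\circ\subset\beta X$ be spanned by the barycentres of the cells of positive dimension, so that $\dim X^\circ\leq k-1$. Replace $X^\circ$ by $S_{k-1}\beta^{k-2}X^\circ$, and extend this subdivision over $\beta X$ by coning from the vertices of $X$.
\end{definition}

The operation $S_k$ commutes with passing to subcomplexes. For a vertex $v$ with link $L_v$ we have $v^*=v\star\beta L_v$, so for $k\geq1$
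\begin{equation}\label{Sk}
S_kX=\bigcup_v v\star S_{k-1}\beta^{k-1}L_v .
\end{equation}
Each simplex of $\beta X$ is split into at most $s_k$ pieces, by induction and the identity $s_k=(k!)^{k-2}\cdot k!\cdot s_{k-1}$. The next theorem is proved in Section \ref{sweepsec}. In it, the front is given the induced subdivision.

\begin{theorem}\label{shelling}
Let $X$ be a fan in $\R^{d+1}$ whose support $C$ is convex with nonempty interior. Let $u$ be generic and let $k\geq d$.
\begin{enumerate}
\item[(a)] If $C$ contains no $2$-dimensional subspace, then $S_kX$ is shellable relative to $D(C,u)$.
\item[(b)] In all cases, $S_k\beta^kX$ is shellable relative to $D(C,u)$.
\end{enumerate}
\end{theorem}

Realise the model space in $\R^{n+1}$ as the unit sphere, an affine hyperplane missing the origin, or a sheet of the hyperboloid. Isometries are then linear, and geodesic polytopes span pointed convex cones. Let $K$ be a geometric triangulation of $M$ and let $\sigma$ be a lifted $r$-simplex. A geodesic subdivision of $\sigma$ gives a fan with pointed convex support. The simplexes containing $\sigma$ project, along the span of $\sigma$, to a fan with support $\R^{n-r}$ which is isomorphic to $\lk(\sigma,K)$.

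\begin{proof}[Proof of Theorem \ref{linear}]
Let $X$ be the overlay of the triangulations $K_1$ and $K_2$. Each cell of $X$ lies in a simplex of $K_i$, so it is embedded in $M$, and $X$ is a polytopal subdivision of both triangulations. We apply Theorem \ref{dual} with $Y=S_nX$ and with $K$ equal to either $K_i$.

Condition (1) is Theorem \ref{shelling}(a), applied to the restriction $X|\sigma$ with $u$ in the interior of the support.

We check condition (2) with $c=c_n$. If $n\leq4$ and $\dim\sigma\geq1$, then $\del\sigma^*$ is a sphere of dimension at most $2$. It is therefore shellable, by the theorems of Steinitz and of Bruggesser and Mani (see \cite[Lectures 4 and 8]{Zie}). By Lemma \ref{cone} we may take $W_\sigma=\sigma^*$. For $n>4$, subdivide by $S_{n-1}\beta^{n-1}$, which splits each simplex into at most $(n!)^ns_{n-1}=c_n$ pieces. If $\dim\sigma=r\geq1$, realise $\beta\lk(\sigma,K)$ as a fan with support $\R^{n-r}\times\{0\}$, and place $\hat\sigma$ at $(0,1)$. Then $\sigma^*$ is a fan filling a half-space of $\R^{n-r}\times\R$. Theorem \ref{shelling}(b), with $u=(0,-1)$, shows that $W_\sigma$ is shellable relative to its boundary.

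It remains to count. A facet of $\beta(X|\sigma)$ is a chain of cells $G_0\subset\dots\subset G_r$ in $\sigma$, and a facet of $\sigma^*$ is a chain of simplexes $\sigma=\sigma_r\subset\dots\subset\sigma_n$. Such a pair extends to a facet $G_0\subset\dots\subset G_n$ of $\beta X$ with $G_j\subset\sigma_j$ for $j\geq r$. This facet determines the pair, because $\sigma_j$ is the smallest simplex containing $G_j$. Hence for each $r$
$$\sum_{\dim\sigma=r}\#B_\sigma\cdot\#\sigma^*\leq s_n\,\#\beta X .$$
So we can go from $K_1$ through $Y$ to $K_2$ in at most $4nc_ns_n\,\#\beta X$ moves, keeping all common vertices. A cell of $X$ is cut out by $2n+2$ half-spaces, so each of its faces has at most $2n+2$ faces of codimension one, and an edge has two. Thus $\#\beta X\leq2(2n+2)^{n-1}x$, which gives the stated bound.
\end{proof}

\begin{lemma}\label{count}
In the setting of Theorem \ref{mainthm}, put $t=\Lambda/\inj(M)$ and let $x$ be the number of $n$-cells of the overlay. Then $x\leq pq$ if $t<1$, and $x\leq((n+1)t)^{2n}pq$ if $t\geq1$.
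\end{lemma}
\begin{proof}
Fix lifts $\sigma$ and $\tau$ of $n$-simplexes of $K_1$ and $K_2$. We must count the deck transformations $g$ for which $\sigma$ meets $g\tau$. A nontrivial deck transformation moves every point by at least $2\inj(M)$. So if two sets $P$ and $P'$ have diameter less than $\inj(M)$, then $P$ meets $gP'$ for at most one $g$.

Balls of radius $\Lambda$ are convex. Hence $\sigma$ lies in the $\Lambda$-ball about each of its vertices, and therefore in the $\Lambda$-ball about each of its points. The same holds for $\tau$. This settles the case $t<1$.

In general, let $v_0,\dots,v_n$ be the vertices of $\sigma$. Given $(a_1,\dots,a_n)\in[0,1]^n$, put $y_0=v_0$, and let $y_j$ be the point a fraction $a_j$ of the way from $v_j$ to $y_{j-1}$. Then $(a_1,\dots,a_n)\mapsto y_n$ maps the cube onto $\sigma$. Radial contraction of the $\Lambda$-ball about $v_j$ does not increase lengths, since $r$, $\sinh r$ and, for $r\leq\pi/2$, $\sin r$ are increasing functions. So the map is $\Lambda$-Lipschitz in each variable. Cut the cube into $b^n$ equal cubes, where $b=\lfloor nt\rfloor+1$. Their images cover $\sigma$ and have diameter at most $n\Lambda/b<\inj(M)$. Covering $\tau$ likewise, we find at most $b^{2n}$ elements $g$, and $b\leq(n+1)t$ when $t\geq1$.
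\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $\Gamma=(n+1)!$, and let $j=0$ for part (1) and $j=2^{n+1}$ for part (2). Thus $j\leq m$. Let $x_j$ be the number of $n$-cells in the overlay of the geometric triangulations $\beta^jK_1$ and $\beta^jK_2$. Then $x_j\leq\Gamma^{2j}x_0$. If $t\geq1$ then $m\geq1$ and $t<e^{m/(n+1)}$, because $\mu\geq n+1$. As $e^{2n/(n+1)}\leq n+2$, Lemma \ref{count} gives, for every $t$,
\begin{equation}\label{xj}
x_j\leq(n+1)^{2n}(n+2)^m\,\Gamma^{2j}pq .
\end{equation}
By Theorem \ref{linear} it is enough to show that
\begin{equation}\label{goal}
n(n+1)^{n-1}c_ns_n\,x_j\leq\Gamma^{4+3m}pq(p+q).
\end{equation}

\emph{Case I: $n>4$.} We have $n\cdot n!\leq\Gamma$, $(n+1)^{n+1}\leq\Gamma^2$ and $s_n^2\leq\Gamma^{n(n-1)}$. Therefore
$$n(n+1)^{3n-1}c_ns_n\leq\Gamma^{n^2-n+7}\leq\Gamma^{2^n}\leq\Gamma^{m/2}.$$
Also $(n+2)^m\leq\Gamma^{m/2}$. By \eqref{xj}, the left side of \eqref{goal} is at most $\Gamma^{3m}pq$.

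\emph{Case II: $n=2,3,4$.} We claim that $x_j\leq4\Gamma^{3m}pq$. If $m=0$ then $j=0$ and $t<1$, so Lemma \ref{count} gives the claim. Otherwise we need
$$(n+1)^{2n}(n+2)^m\,\Gamma^{2j-3m}\leq4 .$$
The left side decreases with $m$. It is at most $3/2$ when $j=0$ and $m=1$, and at most $256/81$ when $j=m=2^{n+1}$. This proves the claim. Finally $s_n=2,\ 72,\ 995328$, so $4n(n+1)^{n-1}s_n$ is less than $\Gamma^4$ for $n=2,3$ and equals $9.6\,\Gamma^4$ for $n=4$. Since $p,q\geq n+2$, inequality \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isomcor}]
Given an isometry, pull $K'$ back to $M$ and apply Theorem \ref{mainthm}(1). Conversely, Pachner moves preserve the homeomorphism type, and homeomorphic closed hyperbolic manifolds of dimension at least $3$ are isometric by Mostow rigidity \cite{Mos}.
\end{proof}

\section{Shellings of convex fans}\label{sweepsec}
We now prove Theorem \ref{shelling}, by induction on $d$. For a linear functional $\lambda$ which vanishes on no ray of $X$, let
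$$N(X,\lambda)=\bigcup_{\lambda(w)<0}w^*\ \subset\ \beta X,$$
the union being over rays $w$. A nonempty chain lies in $N(X,\lambda)$ exactly when $\lambda$ takes a negative value on its smallest member. The induction also carries the following supplement.
\begin{enumerate}
\item[(c)] If $\lambda(u)<0$, the shelling in (b) can be chosen to begin with the facets lying in $N(X,\lambda)$.
\end{enumerate}

\begin{lemma}\label{cut}
For $d\geq1$, statement \textup{(a)} implies \textup{(b)} and \textup{(c)} for the same $d$.
\end{lemma}
\begin{proof}
Choose linearly independent functionals $\lambda_1,\dots,\lambda_d$ which are negative on $u$, taking $\lambda_1=\lambda$ for (c). In the $i$-th barycentric subdivision, place the barycentre of a cone on $\ker\lambda_i$ whenever its relative interior meets $\ker\lambda_i$. Any other cone lies on one side of this hyperplane, together with all its faces. So no chain has barycentres strictly on both sides, and no simplex of $\beta^kX$ crosses any of the $d$ hyperplanes. In the situation of (c), a chain of $X$ lies in $\{\lambda\leq0\}$ exactly when $\lambda$ takes a negative value on its smallest member. Thus the part of $\beta X$ in this half-space is $N(X,\lambda)$.

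Suppose that $\ker\lambda_i$ cuts a convex cone $P$ into two cones with nonempty interior, $P_-=P\cap\{\lambda_i\leq0\}$ and $P_+=P\cap\{\lambda_i\geq0\}$. Since $\lambda_i(u)<0$, the definition of the front gives
$$D(P_-,u)=P_-\cap D(P,u),\qquad D(P_+,u)=P_+\cap\bigl(D(P,u)\cup P_-\bigr).$$
So a shelling of $P_-$ relative to its front, followed by a shelling of $P_+$ relative to its front, is a shelling of $P$ relative to its front.

Cut $C$ by the $d$ hyperplanes in turn. Each final piece is the support of a subfan of $\beta^kX$, and $u$ is generic for it. It contains no $2$-dimensional subspace, because $\bigcap\ker\lambda_i$ is a line. Shell each piece by (a) and concatenate, always putting the negative side first.
\end{proof}

\begin{lemma}\label{sweep}
For $d\geq1$, statements \textup{(b)} and \textup{(c)} for $d-1$ imply \textup{(a)} for $d$.
\end{lemma}
\begin{proof}
We order the rays of $X$ by rotating a hyperplane, and then shell their dual cells one after another. Write $V=\R^{d+1}$ and $D=D(C,u)$.

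\emph{The order.} The subspace $A=C\cap(-C)$ is zero or a line. Choose a functional $\phi\geq0$ on $C$ with $C\cap\ker\phi=A$. If $u\notin C\cup(-C)$, we also require $\phi(u)=0$. This is possible because then $C\cap(A+\R u)=A$, so that the image of $C$ in $V/(A+\R u)$ is pointed. Choose a functional $\ell$ with $\ell(u)<0$ such that the rays of $X$ have well defined and distinct slopes $\ell/\phi\in[-\infty,\infty]$. Order the rays by increasing slope.

For a ray $v$ put
$$\lambda_v=\phi(v)\,\ell-\ell(v)\,\phi .$$
This vanishes on $v$, so it is a functional on $V/\R v$. On a ray $w\not\subset\R v$ it is negative if $w$ precedes $v$, and positive if $w$ follows $v$. In particular it vanishes on no ray of $L_v$. Note that
\begin{equation}\label{sign}
\lambda_v(u)=\phi(v)\ell(u)<0\qquad\text{if } u\notin C\cup(-C)\text{ and }v\not\subset A .
\end{equation}

\emph{How a dual cell is attached.} The support $C_v$ of $L_v$ is the image of $C$ in $V/\R v$. It is convex, and its walls are the images of the walls of $C$ containing $v$. Let $D_v$ be the union of those which come from walls in $D$, and put $N_v=N(L_v,\lambda_v)$. We claim that, in $v^*=v\star\beta L_v$,
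\begin{equation}\label{attach}
v^*\cap\Bigl(D\cup\bigcup_{w\text{ precedes }v}w^*\Bigr)=N_v\cup(v\star D_v).
\end{equation}
A nonempty chain in $v^*$ lies in an earlier dual cell exactly when $\lambda_v$ takes a negative value on its smallest member, that is, when it lies in $N_v$. It lies in $D$ exactly when it lies in $v\star D_v$.

Only the empty chain is left. If $v$ is not the first ray, then $\lambda_v$ takes negative values on $C$ and neither side is void. If $v$ is first, we must see that $D$ is void or contains $v$. In this case $\lambda_v\geq0$ on $C$, so $v\subset\del C$, which suffices when $u\in C\cup(-C)$. Otherwise either $v\subset A$, and $v$ lies in every wall, or else $v\subset D$ by \eqref{sign}. This proves \eqref{attach}.

\emph{Shelling a dual cell.} We need a generic vector $u_v\in V/\R v$ with $D(C_v,u_v)=D_v$, and with $\lambda_v(u_v)<0$ in case $\lambda_v$ takes both signs on $C_v$.

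If $u\notin C\cup(-C)$, take the image of $u$. It has the required property by \eqref{sign}, since for $v\subset A$ the functional $\lambda_v$ is a multiple of $\phi$ and does not change sign. If $u\in C$, then $D_v$ is void, and it is the front for every nonzero $u_v$ in the interior of $C_v$. If $-u\in C$, then $D_v=\del C_v$, and it is the front for every nonzero $u_v$ in the interior of $-C_v$. In these two cases we can choose $\lambda_v(u_v)<0$ whenever $\lambda_v$ takes both signs on $C_v$.

By (b) and (c), $S_{k-1}\beta^{k-1}L_v$ has a shelling relative to $D_v$ which begins with the facets in $N_v$. (If $\lambda_v$ does not change sign, $N_v$ is void or everything, and (b) is enough.) By Lemma \ref{cone}, the cone $v\star S_{k-1}\beta^{k-1}L_v$ is shellable relative to $N_v\cup(v\star D_v)$. By \eqref{Sk} and \eqref{attach}, these shellings, taken in the order of the rays, form a shelling of $S_kX$ relative to $D$.
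\end{proof}

\begin{proof}[Proof of Theorem \ref{shelling}]
When $d=0$ the complex consists of one or two points and every ordering is a shelling, so (a), (b) and (c) hold. Lemmas \ref{sweep} and \ref{cut} give the inductive step.
\end{proof}

\end{document}
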